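\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\EC}{\mathrm{EC}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}

\title[Nonresonant momenta and ballistic transport]{Nonresonant momenta and ballistic transport for limit-periodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 34L40; Secondary 35J10, 81Q10}
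\keywords{Limit-periodic potentials, ballistic transport, asymptotic velocity, Hill discriminant}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of Gomez Solis's theorem on strong
ballistic transport for one-dimensional limit-periodic potentials with
$\|V\|_\infty\le R$ and $\|V-V_n\|_\infty=o(p_{n+1}^{-2}e^{-\eta p_n})$.
A single Fourier cutoff removes the nearly degenerate Floquet fibers at all
large periods. After this cutoff every estimate holds in operator norm, and
the Borel--Cantelli lemma shows that the cutoffs converge strongly to the
identity. The only two-scale input is an eigenvalue gap, which follows from
Rolle's theorem and the bound $|T_\ell'|\le\ell^2$ for Chebyshev
polynomials. The argument also lowers the threshold from
$\eta>7\sqrt{2R}$ to $\eta>3\sqrt{2R}$ and shows that the asymptotic
velocity is injective on all of $H^1(\R)$.
\end{abstract}
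\maketitle

\section{Introduction}\label{sec:intro}
For a periodic Schr\"odinger operator, the position observable divided by
time converges to a nonzero velocity \cite{AK}. This property is called
strong ballistic transport \cite{DMY}. Fillman \cite{Fil}, for Jacobi
matrices, and Young \cite{Young}, in the continuum, extended it to
limit-periodic operators whose $n$th approximation error is exponentially
small in the next period $p_{n+1}$. Han and Gomez Solis \cite{HGS} showed
for Jacobi matrices that an error exponentially small in $p_n$ and
polynomially small in $p_{n+1}$ is enough. Gomez Solis \cite{GS} then proved
the continuum counterpart. We give a simpler proof of this last theorem.

The main change is in the order of the argument. The proofs in
\cite{Young,GS} fix a localized state and estimate, at each scale, how much
of it lies in Floquet fibers with nearly degenerate eigenvalues. We discard
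those fibers in advance, for all large scales at once. This is possible
because, whatever the period, the projection onto a set of fibers is a
function of the same operator $D=-i\partial_x$. Projections belonging to
different periods therefore commute, and their product is again a Fourier
cutoff.

\subsection{The approximation class and the theorem}
Let $V$ be a bounded, measurable, real function, and let $H=D^2+V$ on
$L^2(\R)$, with domain $H^2(\R)$. Let $X$ be multiplication by $x$ on its
maximal domain, and put $X_H(t)=e^{itH}Xe^{-itH}$.

\begin{definition}[{\cite[Definition 1.1]{GS}}]\label{def:class}
The operator $H$ belongs to $\EC(\eta,2)$ if
\[
 p_{n+1}^2e^{\eta p_n}\|V-V_n\|_\infty\longrightarrow0
\]
for some continuous real $p_n$-periodic functions $V_n$, where each ratio
$p_{n+1}/p_n$ is an integer at least $2$. Periods are never assumed minimal.
\end{definition}

\begin{theorem}[Strong ballistic transport]\label{thm:main}
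Let $R>0$, $\|V\|_\infty\le R$, and $H\in\EC(\eta,2)$ with
$\eta>3\sqrt{2R}$. There is a bounded injective linear map
$Q\colon H^1(\R)\to L^2(\R)$ such that
\[
 \lim_{t\to\infty}t^{-1}X_H(t)\psi=Q\psi\quad\text{in }L^2(\R)
\]
for every $\psi\in H^1(\R)\cap\Dom(X)$.
\end{theorem}

\subsection{Comparison with the preceding proof}
Theorem~1.2 of \cite{GS} gives a nonzero limit when $\eta>7\sqrt{2R}$ and
$\psi\in H^2(\R)\setminus\{0\}$ satisfies
$|x|^s\psi,|x|^s\psi''\in L^2(\R)$ for some $s>2$. It is thus contained in
Theorem~\ref{thm:main}. Existence of the limit on $H^1\cap\Dom(X)$ was
observed in \cite[Remark 7.2]{GS}, but injectivity was obtained there only
on the weighted class.

Three parts of the earlier proof are no longer needed.
\begin{enumerate}
\item The estimates for the near-collision sets and for the distribution of
$\psi$ among the fibers \cite[Theorem 4.4, Lemma 5.3, Proposition 6.2]{GS}
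are replaced by one use of the Borel--Cantelli lemma.
\item The translation sectors, band labels, and folded slopes of
\cite[Sections 3--4]{GS} are replaced by the mean value theorem for the
discriminant. We never compare eigenvalues at different quasimomenta.
\item The form-domain averaging and graph-norm comparison of
\cite[Section 5.1, Proposition 6.1]{GS} are avoided by averaging the bounded
operator $2D(H+R+1)^{-1}$ in place of $2D$.
\end{enumerate}

Several ideas are taken from earlier work. Comparing consecutive
approximants at a common time, and then weighing the total error against a
periodic velocity bound, is the scheme of \cite{Fil,Young}. Transferring
eigenvalue separation from one approximant to the next by min--max is the
two-scale idea of \cite{HGS,GS}. The Chebyshev identity in
Section~\ref{sec:gap} is classical and is used in \cite{GSnote} to bound
band lengths of Jacobi matrices. The summation in
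Proposition~\ref{prop:rate} is a bounded-operator version of Steps 2 and 4
in the proof of \cite[Proposition 5.4]{GS}, and resolvent weights on the
momentum already appear in \cite[Section 3]{Young}. Finally, excluding
resonant momenta at every scale is familiar from multiscale constructions of
generalized eigenfunctions; see \cite{KLSS} for an application to transport.
Here it serves only as a Fourier cutoff, and no eigenfunctions of $H$ are
constructed.

\subsection{Organization}
Section~\ref{sec:periodic} bounds the derivative of the discriminant and the
periodic velocities. Section~\ref{sec:gap} derives the two-scale gap, and
Section~\ref{sec:rate} turns a gap into a rate of averaging.
Section~\ref{sec:main} introduces the cutoffs and proves
Theorem~\ref{thm:main}. Section~\ref{sec:remarks} comments on the constants.
The appendix recalls the proof of the Heisenberg identity.

\section{Preliminaries on periodic operators}\label{sec:periodic}
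Throughout, $a=\sqrt{2R}$, the letters $W,\widetilde W$ denote real
potentials bounded by $R$ in absolute value, and $H_W=D^2+W$. Inner products
are linear in the second argument.

We use the Floquet decomposition \cite[Section XIII.16]{RS}. For $p>0$, the
map $\psi\mapsto\sum_{m\in\Z}e^{-ikpm}\psi(\,\cdot+pm)$ identifies $L^2(\R)$
unitarily with
\[
 \int_{[0,2\pi/p)}^\oplus L^2(0,p)\,\frac{p\,\dd k}{2\pi}.
\]
In the fiber at $k$, the operator $D$ acts as $D(k)=-i\partial_x$ with
boundary condition $u(p)=e^{ikp}u(0)$. The spectrum of $D(k)$ is
$k+(2\pi/p)\Z$. Hence, for every $2\pi/p$-periodic Borel set
$\Omega\subset\R$,
\begin{equation}\label{eq:scalar}
 \one_\Omega(D)\text{ acts in the fiber at $k$ as the scalar }\one_\Omega(k).
\end{equation}

If $W$ is $p$-periodic, then $H_W$ acts as $H_W(k)=D(k)^2+W$, which we call
its \emph{$p$-fiber}. This operator has an orthonormal basis of
eigenfunctions $u_m$, with eigenvalues $-R\le E_1\le E_2\le\cdots$. By its
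\emph{gaps} we mean the differences $E_{m+1}-E_m$. The eigenfunctions are
the nonzero solutions of
\[
 -u''+Wu=Eu,\qquad u(x+p)=e^{ikp}u(x).
\]
For real $E$, let $\Phi_E(y,x)$ be the transfer matrix taking $(u(x),u'(x))$
to $(u(y),u'(y))$. It is real and has determinant one. Put
$\Delta_p(E)=\tr\Phi_E(p,0)$. Then $E$ is an eigenvalue of $H_W(k)$ exactly
when $\Delta_p(E)=2\cos pk$. If $\sin pk\ne0$, it is simple, because
$\Phi_E(p,0)$ has the distinct eigenvalues $e^{\pm ikp}$.

Bounds of the following type are standard; compare \cite[Lemma 2.1]{FL},
\cite[Lemma 2.2]{Young}, and \cite[Lemma 2.3]{GS}.

\begin{lemma}[Discriminant and velocity bounds]\label{lem:hill}
Let $W$ be $p$-periodic.
\begin{enumerate}
\item[(i)] If $|\Delta_p(E)|<2$, then $0<|\Delta_p'(E)|\le p^2e^{ap}$.
\item[(ii)] Every normalized eigenfunction $u$ of $H_W(k)$ satisfies
\[
 |\langle u,D(k)u\rangle|\ge p^{-1}e^{-ap}|\sin pk|.
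\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u$ be a normalized eigenfunction of $H_W(k)$ with eigenvalue $E$. Let
$s_x(y)$ be the upper right entry of $\Phi_E(x+y,x)$. Variation of constants
and the identity $\Phi_E(x,0)\Phi_E(p,x)=\Phi_E(x+p,x)$ give
\begin{equation}\label{eq:deriv}
 \Delta_p'(E)=\int_0^p\tr\Bigl[\Phi_E(p,x)
 \begin{pmatrix}0&0\\-1&0\end{pmatrix}\Phi_E(x,0)\Bigr]\dd x
 =-\int_0^ps_x(p)\,\dd x.
\end{equation}
With $\omega=\sqrt{E+R}\ge0$, the function $s_x$ solves
\[
 s_x(y)=\frac{\sin\omega y}{\omega}
 +\int_0^y\frac{\sin\omega(y-z)}{\omega}\,\bigl(W(x+z)+R\bigr)s_x(z)\,\dd z,
\]
where $\omega^{-1}\sin\omega y$ means $y$ if $\omega=0$. Since
$|\omega^{-1}\sin\omega y|\le y$ for $y\ge0$ and $|W+R|\le a^2$, iteration
gives
\[
 |s_x(p)|\le\sum_{j\ge0}\frac{a^{2j}p^{2j+1}}{(2j+1)!}\le pe^{ap}.
\]
Thus $|\Delta_p'(E)|\le p^2e^{ap}$.

The current $J=\operatorname{Im}(\bar uu')$ is constant in $x$, so
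$\langle u,D(k)u\rangle=pJ$. The first row of $\Phi_E(x+p,x)$ expresses
$e^{ikp}u(x)$ as a real multiple of $u(x)$ plus $s_x(p)u'(x)$. Multiplying by
$\bar u(x)$ and taking imaginary parts, we find
$|u(x)|^2\sin pk=s_x(p)J$. By \eqref{eq:deriv}, integration over $(0,p)$
yields
\[
 \Delta_p'(E)\,\langle u,D(k)u\rangle=-p\sin pk.
\]
This proves (ii). It also proves (i), since every $E$ with
$|\Delta_p(E)|<2$ is an eigenvalue for some $k$ with $\sin pk\ne0$.
\end{proof}

\section{Gaps under period enlargement}\label{sec:gap}
The next lemma plays the role of \cite[Proposition 4.2]{GS}. Its exponential
factor involves only the smaller period.

\begin{lemma}[Two-scale gap]\label{lem:gap}
Let $W$ be $p$-periodic and $\widetilde W$ be $P$-periodic, where $P=\ell p$
for an integer $\ell\ge1$. Every gap of the $P$-fiber $H_{\widetilde W}(k)$
is at least
\[
 P^{-2}e^{-ap}\sin^2Pk-2\|W-\widetilde W\|_\infty.
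\]
\end{lemma}
\begin{proof}
By min--max, replacing $\widetilde W$ by $W$ moves each ordered eigenvalue
by at most $\|W-\widetilde W\|_\infty$. We may therefore assume that
$\widetilde W=W$. We may also assume that $\sin Pk\ne0$, so the eigenvalues
are simple.

Since $\Phi_E(P,0)=\Phi_E(p,0)^\ell$, we have
$\Delta_P=2T_\ell(\Delta_p/2)$, where $T_\ell(\cos\theta)=\cos\ell\theta$.
This polynomial satisfies $|T_\ell(z)|\ge1$ for real $|z|\ge1$, and
$|T_\ell'(\cos\theta)|=\ell\,|\sin\ell\theta/\sin\theta|\le\ell^2$.
Consequently, wherever $|\Delta_P|<2$ we also have $|\Delta_p|<2$, and
Lemma~\ref{lem:hill}(i) gives
\begin{equation}\label{eq:markov}
 |\Delta_P'|\le\ell^2|\Delta_p'|\le P^2e^{ap}.
\end{equation}

Let $E<E'$ be two eigenvalues, so that
$\Delta_P(E)=\Delta_P(E')=2\cos Pk$. By Rolle's theorem, $\Delta_P'$ vanishes
between them. At such a point $|\Delta_P|\ge2$, by
Lemma~\ref{lem:hill}(i) at period $P$. Hence there is a first point
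$E_*\in(E,E')$ with $|\Delta_P(E_*)|=2$. Using \eqref{eq:markov} on
$[E,E_*)$, we obtain
\[
 \sin^2Pk\le2-2|\cos Pk|\le|\Delta_P(E_*)-\Delta_P(E)|
 \le P^2e^{ap}(E'-E).\qedhere
\]
\end{proof}

\section{A periodic rate estimate in operator norm}\label{sec:rate}
For any $W$, periodic or not, define
\[
 \begin{gathered}
 G_W=(H_W+R+1)^{-1},\qquad B_W=2DG_W,\\
 M_W(t)=\frac1t\int_0^te^{irH_W}B_We^{-irH_W}\,\dd r,
 \end{gathered}
\]
with the integral taken in the strong sense. We have $\|G_W\|\le1$ and
\begin{equation}\label{eq:form}
 \|D\psi\|\le\|(H_W+R+1)^{1/2}\psi\|,\qquad\psi\in H^1(\R).
\end{equation}
It follows that $\|M_W(t)\|\le\|B_W\|\le2$.

\begin{proposition}[Periodic averaging]\label{prop:rate}
Let $W$ be $p$-periodic. As $t\to\infty$, $M_W(t)$ converges strongly to the
operator $L_W$ given in almost every $p$-fiber by
\begin{equation}\label{eq:diag}
 L_W(k)u_m=\frac{2\langle u_m,D(k)u_m\rangle}{E_m+R+1}\,u_m.
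\end{equation}
If $\Omega$ is a $2\pi/p$-periodic Borel set and all gaps of $H_W(k)$ are at
least $g>0$ for $k\in\Omega$, then
\begin{equation}\label{eq:rate}
 \|(M_W(t)-L_W)\one_\Omega(D)\|\le\frac8{gt},\qquad t>0.
\end{equation}
\end{proposition}
\begin{proof}
Consider a fiber whose gaps are all at least $g$. Let $b$ be the fiber of
$B_W$, so that \eqref{eq:diag} is the diagonal part of $b$. Let $Y$ be the
fiber of $M_W(t)$ minus $L_W(k)$. Then
$\langle u_m,Yu_j\rangle=f_{mj}\langle u_m,bu_j\rangle$, where $f_{mm}=0$ and
\[
 |f_{mj}|=\Bigl|\frac1t\int_0^te^{ir(E_m-E_j)}\,\dd r\Bigr|
 \le\frac2{gt\,|m-j|}\qquad(m\ne j).
\]
For $v=\sum_jc_ju_j$, the bound $\|b\|\le2$ gives
\[
 \|Yv\|^2=\sum_m\Bigl|\Bigl\langle u_m,b\sum_jf_{mj}c_ju_j\Bigr\rangle\Bigr|^2
 \le4\sum_j|c_j|^2\sum_m|f_{mj}|^2
 \le\frac{16\pi^2}{3g^2t^2}\|v\|^2.
\]
Thus $\|Y\|\le8/(gt)$. By Lemma~\ref{lem:gap} with $\ell=1$ and
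$\widetilde W=W$, this applies to almost every $k$ with some $g=g(k)>0$.
The fibers of $M_W(t)$ therefore converge to $L_W(k)$ almost everywhere, and
dominated convergence gives the strong limit. The bound on $Y$ and
\eqref{eq:scalar} give \eqref{eq:rate}.
\end{proof}

Being the strong limit of $M_W(t)$, the operator $L_W$ does not depend on
which period of $W$ is used to compute it.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
The inequality $\eta>3a$ is strict, so we may increase $R$ slightly and
assume that $\|V_n\|_\infty\le R$ for all large $n$. We write $G,M(t)$ for
the operators associated with $V$, and $G_n,M_n(t),L_n$ for those associated
with $V_n$.

\subsection{Two dynamical facts}
For $\psi\in H^1(\R)$ and $t>0$, put
\[
 A(t)\psi=\frac2t\int_0^te^{irH}De^{-irH}\psi\,\dd r.
\]
By \eqref{eq:form}, the maps $A(t)\colon H^1\to L^2$ are bounded uniformly in
$t$. They are symmetric for the $L^2$ inner product, and $A(t)G=M(t)$. If
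$\psi\in H^1\cap\Dom(X)$, then $e^{-itH}\psi\in\Dom(X)$ and
\begin{equation}\label{eq:heis}
 t^{-1}X_H(t)\psi=t^{-1}X\psi+A(t)\psi.
\end{equation}
This is the usual Heisenberg identity \cite{RadSim,AK}; see
Appendix~\ref{app:heis}.

\begin{lemma}[Change of potential]\label{lem:duhamel}
For $t\ge1$,
\[
 \|M_W(t)-M_{\widetilde W}(t)\|\le4t\,\|W-\widetilde W\|_\infty.
\]
\end{lemma}
\begin{proof}
Let $d=\|W-\widetilde W\|_\infty$. By the resolvent identity,
$B_W-B_{\widetilde W}=B_W(\widetilde W-W)G_{\widetilde W}$ has norm at most
$2d$. By Duhamel's formula,
$\|e^{irH_W}-e^{irH_{\widetilde W}}\|\le|r|d$. The two integrands therefore
differ by at most $(2+4r)d$, whose mean over $[0,t]$ is $(2+2t)d$.
\end{proof}

\subsection{Nonresonant momenta}
Define
\[
 \Omega_n=\{\xi\in\R:|\sin p_j\xi|\ge j^{-2}\text{ for all }j\ge n\},
 \qquad \Pi_n=\one_{\Omega_n}(D).
\]

\begin{lemma}[The cutoffs]\label{lem:cutoff}
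The set $\Omega_n$ is closed and $2\pi/p_n$-periodic. The projections
$\Pi_n$ increase with $n$ and converge strongly to the identity.
\end{lemma}
\begin{proof}
The sets are closed and increasing by definition. Periodicity holds because
$p_j/p_n$ is an integer for $j\ge n$. In any interval of length $\pi/p_1$,
the set $\{|\sin p_j\xi|<j^{-2}\}$ has relative measure
$\frac2\pi\arcsin(j^{-2})\le j^{-2}$. By the Borel--Cantelli lemma, almost
every $\xi$ lies in some $\Omega_n$. Plancherel's theorem and dominated
convergence finish the proof.
\end{proof}

\subsection{Choice of comparison times}
Put
\[
 \delta_n=p_{n+1}^{-2}e^{-\eta p_n},\qquad
 g_n=\tfrac12(n+1)^{-4}p_{n+1}^{-2}e^{-ap_n},\qquad
 t_n=(g_n\delta_n)^{-1/2}.
\]
Both $\delta_n$ and $g_n$ decrease to zero, so $t_n$ increases to infinity.
This choice of $t_n$ balances the averaging error against the approximation
error. Their common size is
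\begin{equation}\label{eq:eps}
 \e_n:=\frac1{g_nt_n}=t_n\delta_n=\sqrt{\delta_n/g_n}
 =\sqrt2\,(n+1)^2e^{-(\eta-a)p_n/2}.
\end{equation}
Since $p_{n+1}\ge2p_n$ and $\eta>a$, there is $n_0$ such that, for
$n\ge n_0$,
\[
 \|V_n\|_\infty\le R,\quad \|V-V_n\|_\infty\le\delta_n,\quad t_n\ge1,\quad
 4\delta_n\le g_n,\quad \e_{n+1}\le\tfrac12\e_n.
\]

\subsection{Convergence}
\begin{proposition}\label{prop:limit}
For $N\ge n_0$ and all $t\ge t_N$,
\begin{equation}\label{eq:key}
 \|(M(t)-L_N)\Pi_N\|\le60\,\e_N.
\end{equation}
Consequently $Q\psi=\lim_{t\to\infty}A(t)\psi$ exists in $L^2(\R)$ for every
$\psi\in H^1(\R)$. The map $Q\colon H^1\to L^2$ is bounded and symmetric,
and
\begin{equation}\label{eq:keylimit}
 \|(QG-L_N)\Pi_N\|\le60\,\e_N.
\end{equation}
\end{proposition}
\begin{proof}
Let $n\ge n_0$ and $j\in\{n,n+1\}$, so that
$\|V_j-V_n\|_\infty\le2\delta_n$. Apply Lemma~\ref{lem:gap} with $W=V_n$,
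$\widetilde W=V_j$, $p=p_n$, and $P=p_{n+1}$. For $k\in\Omega_{n+1}$, the
$p_{n+1}$-fiber of $H_{V_j}$ has gaps at least $2g_n-4\delta_n\ge g_n$.
Proposition~\ref{prop:rate} at period $p_{n+1}$ and
Lemma~\ref{lem:duhamel} now give
\[
 \|(M(t)-L_j)\Pi_{n+1}\|\le\frac8{g_nt}+4t\delta_j,\qquad t\ge1.
\]
By \eqref{eq:eps}, the right side is at most $12\e_n$ when $j=n$ and
$t=t_n$, and also when $j=n+1$ and $t_n\le t\le t_{n+1}$. Taking $t=t_n$ in
both cases, we get
\[
 \|(L_{n+1}-L_n)\Pi_{n+1}\|\le24\,\e_n.
\]
Given $t\ge t_N$, choose $n\ge N$ with $t_n\le t\le t_{n+1}$. Since
$\Pi_N=\Pi_{i+1}\Pi_N$ for $i\ge N$, telescoping yields
\[
 \|(M(t)-L_N)\Pi_N\|\le12\,\e_n+24\sum_{i=N}^n\e_i\le60\,\e_N,
\]
which is \eqref{eq:key}.

For $f\in L^2(\R)$ and $t,t'\ge t_N$, it follows that
\[
 \|M(t)f-M(t')f\|\le120\,\e_N\|f\|+4\|f-\Pi_Nf\|.
\]
The right side tends to zero as $N\to\infty$, by Lemma~\ref{lem:cutoff}.
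Hence $M(t)=A(t)G$ converges strongly; that is, $A(t)$ converges on
$\Ran G=H^2(\R)$. Density and uniform boundedness extend the convergence to
$H^1(\R)$. Boundedness, symmetry, and \eqref{eq:key} pass to the limit.
\end{proof}

\subsection{Nonvanishing}
\begin{proposition}\label{prop:injective}
If $\psi\in H^1(\R)$ and $Q\psi=0$, then $\psi=0$.
\end{proposition}
\begin{proof}
Let $N\ge n_0$ and decompose at period $p_N$. By \eqref{eq:scalar} and
\eqref{eq:diag}, the operator $L_N\Pi_N$ is diagonal with real entries in
almost every fiber, so it is self-adjoint. For $k\in\Omega_N$ we have
$|\sin p_Nk|\ge N^{-2}$. Lemma~\ref{lem:hill}(ii) bounds the numerators in
\eqref{eq:diag} from below and gives
\begin{equation}\label{eq:lower}
 \|L_N\Pi_N\psi\|\ge2N^{-2}p_N^{-1}e^{-ap_N}\|\Pi_NG_N\psi\|.
\end{equation}
On the other hand, $Q$ is symmetric, so $\psi$ is orthogonal to $\Ran Q$.
For every $f\in L^2(\R)$, \eqref{eq:keylimit} then gives
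\[
 |\langle L_N\Pi_N\psi,f\rangle|
 =|\langle\psi,(L_N-QG)\Pi_Nf\rangle|\le60\,\e_N\|\psi\|\,\|f\|.
\]
Together with \eqref{eq:lower}, this shows that
\[
 \|\Pi_NG_N\psi\|\le30N^2p_Ne^{ap_N}\e_N\|\psi\|.
\]
Let $N\to\infty$. The right side tends to zero by \eqref{eq:eps}, because
$(\eta-a)/2>a$ and $p_N\ge2^{N-1}p_1$. The left side tends to $\|G\psi\|$,
because $\|G_N-G\|\le\delta_N$ and $\Pi_N\to I$ strongly. Thus $G\psi=0$, and
so $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identity \eqref{eq:heis} and Proposition~\ref{prop:limit} give the limit.
Proposition~\ref{prop:injective} shows that $Q$ is injective.
\end{proof}

\section{Remarks and open questions}\label{sec:remarks}
\begin{remark}[The threshold]
The hypothesis $\eta>3\sqrt{2R}$ is used in full only at the end of
Proposition~\ref{prop:injective}. The proof of Proposition~\ref{prop:limit},
and hence the existence of the limit, requires only $\eta>\sqrt{2R}$. Our
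argument does not decide whether $Q$ is injective in the intermediate range.
\end{remark}

\begin{remark}[The power of the next period]
The factor $p_{n+1}^2$ in Definition~\ref{def:class} compensates for the
factor $\ell^2$ in \eqref{eq:markov}. On $[-1,1]$ and for $\ell\ge2$, the
bound $|T_\ell'|\le\ell^2$ is attained only at $\pm1$, which correspond to
band edges at the smaller period. We make no claim that the power $2$ is
optimal.
\end{remark}

\appendix
\section{The Heisenberg identity}\label{app:heis}
For completeness we prove \eqref{eq:heis} by the standard regularization of
$X$; compare \cite{RadSim} and \cite[Lemma B.1]{GS}. For $\sigma>0$, let
$F_\sigma(x)=\sigma^{-1}\arctan\sigma x$. Multiplication by $F_\sigma$ is
bounded and preserves $H^2(\R)$, and
$i[H,F_\sigma]=2F_\sigma'D-iF_\sigma''$. Therefore
\[
 e^{itH}F_\sigma e^{-itH}\psi
 =F_\sigma\psi+\int_0^te^{irH}(2F_\sigma'D-iF_\sigma'')e^{-irH}\psi\,\dd r
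\]
for $\psi\in H^2$. By \eqref{eq:form} and density, the same holds for
$\psi\in H^1$. We have $|F_\sigma(x)|\le|x|$, $|F_\sigma'|\le1$, and
$|F_\sigma''|\le\sigma$, while $F_\sigma(x)\to x$ and $F_\sigma'(x)\to1$ as
$\sigma\to0$. For $\psi\in H^1\cap\Dom(X)$, dominated convergence shows that
the right side tends to $X\psi+tA(t)\psi$ in $L^2$. Hence
$F_\sigma e^{-itH}\psi$ converges in $L^2$, necessarily to its pointwise
limit $xe^{-itH}\psi$. This proves that $e^{-itH}\psi\in\Dom(X)$ and that
\eqref{eq:heis} holds.

\end{document}
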